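# THE BETA-GAMMA EXTENSION OF THE CIFARELLI–REGAZZINI IDENTITY WITHOUT POSTERIOR DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

James (2005) identified the generalized Cauchy–Stieltjes transform, of any positive order, of a Dirichlet process mean with the Laplace functional of a Beta-Gamma process. He evaluated it as a Beta integral mixed over a Blackwell–MacQueen urn, or over Ewens partitions. His proof rests on the posterior distributions of the Dirichlet, Gamma and Beta-Gamma processes. We prove the whole theorem without any of them, by differentiating one explicit function of one real variable. Iterating the first derivative produces the urn, and expanding the same derivative by the product rule produces the partitions. The proof applies whenever the Laplace functional converges absolutely, and the partition formula needs no assumption on the atoms of the base measure.

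**1. Introduction.** Let $\alpha$ be a measure on a Polish space $\mathcal Y$ with total mass $a\in(0,\infty)$. We write $E_\alpha$ for expectation when $\mu$ is a Gamma process with shape $\alpha$, and $\mathcal G(d\mu|\alpha)$ for its law. Thus $\mu$ gives independent masses to disjoint sets, and $\mu(A)$ is Gamma with shape $\alpha(A)$ and scale 1. Put $T=\mu(\mathcal Y)$ and $P=\mu/T$. Then $P$ is the Dirichlet process of Ferguson (1973), with law $\mathcal D(dP|\alpha)$, and $T$ is a Gamma variable with shape $a$, independent of $P$. Indeed, on any finite partition the substitution $x_j=tp_j$ factors the joint density of the masses.

Fix $\theta>0$, a probability measure $H$ and a real measurable function $g$ such that

$$\int_{\mathcal Y}\log(1+|g|)\,dH<\infty, \tag{1}$$

and write $\mu(g)=\int g\,d\mu$. Logarithms and powers take their principal values. The identity of Cifarelli and Regazzini (1990) says that, for imaginary $z$ for instance,

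$$E_{\theta H}\,(1+zP(g))^{-\theta}=e^{-\theta\int\log(1+zg)\,dH}. \tag{2}$$

Tsilevich, Vershik and Yor (2000) gave a short proof of (2) from the independence of $T$ and $P$. The surrounding literature is surveyed in James, Roynette and Yor (2008), Lijoi and Prünster (2009) and Pitman (2018).

Suppose now that the exponent $\theta$ on the left of (2) is replaced by an arbitrary $q>0$. Lijoi and Regazzini (2004) used Lauricella functions to express this transform as a Beta integral when $q<\theta$, and as a contour integral when $q>\theta$. James (2005) introduced the Beta-Gamma laws

$$\mathcal{BG}(d\mu|\alpha,d)=\frac{\Gamma(a)}{\Gamma(a-d)}\,T^{-d}\,\mathcal G(d\mu|\alpha),\qquad d<a. \tag{3}$$

His Theorem 2.1 equates the transform with the Laplace functional of $\mathcal{BG}(d\mu|\theta H,\theta-q)$ and evaluates it, for every $q$, by integrals over $(0,1)$. That is the theorem proved here.

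1.1. *Preliminaries and outline.* The only earlier proof of the full theorem known to us is the original one. It takes three results from Bayesian nonparametrics: Ferguson's posterior theorem, the disintegration of the Gamma process due to Lo and Weng (1989), and the law of the ties in a Dirichlet sample [Antoniak (1974)]. It then derives the posterior of a Beta-Gamma process, matches two integrals under the posterior, and mixes back to the prior. One can shorten it by reading James's proof of his Theorem 2.2(iii) backwards, but that route still needs the results of Ferguson and Antoniak.

We replace all three results by one derivative, equation (10) below. The other ingredients are already present in James's proof. They are the independence of $T$ and $P$, the Gamma identity

$$T^{-b}=\frac1{\Gamma(b)}\int_0^\infty s^{b-1}e^{-sT}\,ds,\qquad b>0, \tag{4}$$

and the Laplace functional of the Gamma process,

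$$E_\alpha\,e^{-\mu(f)}=e^{-\int\log(1+f)\,d\alpha}. \tag{5}$$

The next two paragraphs settle routine points about signed $g$ and complex $z$ that the original paper leaves implicit.

First, (5) holds for complex $f$ such that $\int\log(1+|f|)\,d\alpha<\infty$ and $\operatorname{Re}f\ge-c$ for some $c\in[0,1)$. For simple $f$ it is a product of Gamma integrals. Monotone approximation gives it for $t|f|$ with $t>0$, and letting $t\downarrow0$ shows that $\mu(|f|)<\infty$ a.s. Now approximate $f$ by simple functions, rounding its real and imaginary parts toward zero. Dominated convergence applies, with bound $e^{cT}$ on the left and $\log(1+|f|)-\log(1-c)+\pi/2$ in the exponent on the right.

Second, James does not specify the range of $z$. We allow every $z$ for which his Laplace functional converges absolutely, that is,

$$E_{\theta H}\big[T^{q-\theta}\,|e^{-z\mu(g)}|\big]<\infty. \tag{6}$$

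Put $h=1+\operatorname{Re}(zg)$. By independence, the expectation in (6) equals $\Gamma(\theta)^{-1}E_{\theta H}\int_0^\infty t^{q-1}e^{-tP(h)}dt$. So (6) holds if $\inf h>0$, and in particular for all imaginary $z$. Conversely, (6) forces $P(h)>0$ a.s. It follows that $h\ge0$ $H$-a.e., since otherwise $\mu(h^-)$ would be unbounded and independent of the finite variable $\mu(h^+)$. After redefining $g$ on an $H$-null set, which changes none of the integrals in the theorem, we may assume that $h\ge0$ everywhere.

Section 2 contains the differentiation formula and the proof of the theorem. Section 2.1 deduces James's distributional identities.

**2. Derivatives of the Gamma Laplace functional and the Beta-Gamma identity.** The statement of the theorem requires some notation. For $\mathbf Y=(Y_1,\dots,Y_n)\in\mathcal Y^n$ let $\alpha_{\mathbf Y}=\theta H+\sum_{i=1}^n\delta_{Y_i}$, which is James's $(\theta+n)H_n$. The urn distribution of Blackwell and MacQueen (1973) is

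$$\mathbb P(d\mathbf Y|\theta H)=\frac{\Gamma(\theta)}{\Gamma(\theta+n)}\prod_{i=1}^n\Big(\theta H+\sum_{j<i}\delta_{Y_j}\Big)(dY_i).$$

A partition $\mathbf p$ of $\{1,\dots,n\}$ into blocks $C$ has the Ewens (1972) weight

$$\pi(\mathbf p|\theta)=\frac{\Gamma(\theta)}{\Gamma(\theta+n)}\prod_{C\in\mathbf p}\theta\,(|C|-1)!.$$

These two formulas serve only as definitions, and their sampling interpretations are never used. For $n=0$, both $\mathbf Y$ and $\mathbf p$ are empty and have weight 1. The Beta distribution with parameters $(q,b)$ is written $\mathcal B(du|q,b)$.

Suppose that $1+\operatorname{Re}(zg)\ge0$, and let $\alpha$ be $\theta H$ plus finitely many unit point masses. By (5), for $s>0$,

$$\Phi_\alpha(s):=E_\alpha\,e^{-sT-z\mu(g)}=e^{-\int\log(1+s+zg)\,d\alpha}. \tag{7}$$

PROPOSITION 2.1. *For every integer $n\ge0$ and every $s>0$,*

$$\frac{\Gamma(\theta)}{\Gamma(\theta+n)}(-1)^n\Phi_{\theta H}^{(n)}(s)=\int_{\mathcal Y^n}\Phi_{\alpha_{\mathbf Y}}(s)\,\mathbb P(d\mathbf Y|\theta H), \tag{8}$$

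*and the same quantity equals*

$$\Phi_{\theta H}(s)\sum_{\mathbf p}\pi(\mathbf p|\theta)\prod_{C\in\mathbf p}\int_{\mathcal Y}(1+s+zg)^{-|C|}\,dH. \tag{9}$$

PROOF. Adding $\delta_y$ to $\alpha$ divides the right-hand side of (7) by $1+s+zg(y)$. Hence

$$-\Phi_\alpha'(s)=\Phi_\alpha(s)\int_{\mathcal Y}\frac{\alpha(dy)}{1+s+zg(y)}=\int_{\mathcal Y}\Phi_{\alpha+\delta_y}(s)\,\alpha(dy). \tag{10}$$

Applying (10) $n$ times, starting from $\alpha=\theta H$, gives (8). Differentiation under the integrals is justified by the bounds $|1+s+zg|\ge s$ and $|\Phi_\alpha(s)|\le s^{-a}$.

Next write $\Phi_{\theta H}=e^\psi$, with $\psi$ the exponent in (7). The product rule gives $(e^\psi)^{(n)}=e^\psi\sum_{\mathbf p}\prod_{C\in\mathbf p}\psi^{(|C|)}$, because each new derivative either starts a block or joins an existing one. Substituting $(-1)^k\psi^{(k)}(s)=\theta\,(k-1)!\int(1+s+zg)^{-k}dH$ gives (9). □

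We can now prove Theorem 2.1 of James (2005). In part (ii) we restore a factor $z$ that is missing from the exponent in the original statement, and we drop the assumption that $H$ is nonatomic.

THEOREM 2.1. *Let $\theta,q>0$, let $H$ be any probability measure, and let $g$ and $z\in\mathbb C$ satisfy* (1) *and* (6).

(i) *The transform of order $q$ is a Beta-Gamma Laplace functional:*

$$\int(1+zP(g))^{-q}\,\mathcal D(dP|\theta H)=\int e^{-z\mu(g)}\,\mathcal{BG}(d\mu|\theta H,\theta-q). \tag{11}$$

(ii) *Let $n\ge0$ be an integer with $b:=\theta+n-q>0$. Then both sides of* (11) *equal*

$$\int_{\mathcal Y^n}\Big[\int e^{-z\mu(g)}\,\mathcal{BG}(d\mu|\alpha_{\mathbf Y},b)\Big]\mathbb P(d\mathbf Y|\theta H). \tag{12}$$

*For almost every $\mathbf Y$, the inner integral converges absolutely and equals*

$$\int_0^1e^{-\theta\int\log(1+uzg)\,dH}\prod_{i=1}^n(1+uzg(Y_i))^{-1}\,\mathcal B(du|q,b). \tag{13}$$

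*Both sides of* (11) *also equal*

$$\sum_{\mathbf p}\pi(\mathbf p|\theta)\int_0^1e^{-\theta\int\log(1+uzg)\,dH}\Big[\prod_{C\in\mathbf p}\int_{\mathcal Y}(1+uzg)^{-|C|}\,dH\Big]\mathcal B(du|q,b). \tag{14}$$

*Taking $q=\theta$ and any $n\ge1$ gives representations of the Laplace functional of $\mathcal G(d\mu|\theta H)$.*

(iii) *If $q<\theta$, both sides of* (11) *equal*

$$\int_0^1e^{-\theta\int\log(1+uzg)\,dH}\,\mathcal B(du|q,\theta-q). \tag{15}$$

PROOF. For real $z$ every integrand below is nonnegative, so the integrations may be taken in any order. For complex $z$, each integrand is bounded in modulus by its value at $\operatorname{Re}z$. The real case and (6) therefore justify each use of Fubini's theorem, and they give the absolute convergence asserted in (ii).

Let $L(\alpha)$ be the Laplace functional of $\mathcal{BG}(d\mu|\alpha,a-q)$ at $zg$, that is,

$$L(\alpha)=\frac{\Gamma(a)}{\Gamma(q)}\,E_\alpha\big[T^{q-a}e^{-z\mu(g)}\big].$$

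Write $\mu=TP$ and integrate out $T$. This gives (i):

$$L(\theta H)=E_{\theta H}\,\frac1{\Gamma(q)}\int_0^\infty t^{q-1}e^{-t(1+zP(g))}\,dt=E_{\theta H}\,(1+zP(g))^{-q}.$$

For (ii), note that $\Phi_\alpha$ is a Laplace transform converging absolutely for $s>0$. Hence $(-1)^m\Phi_\alpha^{(m)}(s)=E_\alpha[T^me^{-sT-z\mu(g)}]$ for integers $m\ge0$. If $a+m=\theta+n$, then $T^{q-a}=T^mT^{-b}$, and (4) gives

$$L(\alpha)=\frac{\Gamma(a)}{\Gamma(q)\Gamma(b)}\int_0^\infty s^{b-1}(-1)^m\Phi_\alpha^{(m)}(s)\,ds. \tag{16}$$

Take $(\alpha,m)=(\theta H,n)$ and insert (8):

$$L(\theta H)=\int_{\mathcal Y^n}\Big[\frac{\Gamma(q+b)}{\Gamma(q)\Gamma(b)}\int_0^\infty s^{b-1}\Phi_{\alpha_{\mathbf Y}}(s)\,ds\Big]\mathbb P(d\mathbf Y|\theta H).$$

By (16) with $(\alpha,m)=(\alpha_{\mathbf Y},0)$, the bracket is $L(\alpha_{\mathbf Y})$. This proves (12).

Now put $u=1/(1+s)$, so that

$$1+s+zg=u^{-1}(1+uzg),\qquad u^{\theta+n}s^{b-1}\,|ds|=u^{q-1}(1-u)^{b-1}\,du.$$

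The bracket becomes (13). If (9) is inserted in place of (8), the same substitution gives (14). When $q=\theta$, the law in (11) is $\mathcal G(d\mu|\theta H)$ by (3). Finally, (iii) is the case $n=0$. □

REMARK 2.1. The argument for (i) is not new. For $q=\theta$ it is that of Tsilevich, Vershik and Yor (2000). For general $q$ the calculation appears in Section 2.1 of James (2005), where it starts from (19) below, a result that he deduces from the theorem. Our contribution is the proof of (ii), in which the prior and posterior expressions are two instances of the single formula (16).

REMARK 2.2. The individual devices also have precedents. Formulas like (16) are a standard way to obtain fractional moments from a Laplace transform; see Cressie and Borkent (1986). James, Lijoi and Prünster (2008, Section 3) note, for the two-parameter process, that one derivative raises the order of the transform from $\theta$ to $\theta+1$. For finitely supported $\alpha$, relations that raise one parameter by one, as (10) does, belong to the theory of Dirichlet averages in Carlson (1977). Formula (8) also follows by integrating the Lo–Weng disintegration, but it is weaker, since it says nothing about conditional laws.

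The product rule used for (9) is Faà di Bruno's formula. Its link with the Ewens weights underlies the moment approach of Diaconis and Kemperman (1996); see also Pitman (2018) and Dolera and Favaro (2026). That approach starts from the sampling formula, whereas here the weights come out of the calculation.

REMARK 2.3. The proof uses $z$ and $g$ only through the complex function $zg$. Replacing it by $\sum_kz_kg_k$ gives the joint transform of finitely many functionals, each satisfying (1).

Stieltjes inversion requires values of $z$ near the real axis, where (6) may fail. The explicit formulas remain valid there.

COROLLARY 2.1. *Assume only* (1), *and let $z$ be nonreal. Then $E_{\theta H}(1+zP(g))^{-q}$ equals the average of* (13) *under $\mathbb P(d\mathbf Y|\theta H)$. It also equals* (14) *and, if $q<\theta$,* (15). *In particular, for every $\theta>0$,*

$$E_{\theta H}\,\frac1{1+zP(g)}=\theta\int_0^1(1-u)^{\theta-1}e^{-\theta\int\log(1+uzg)\,dH}\int_{\mathcal Y}\frac{dH}{1+uzg}\,du. \tag{17}$$

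PROOF. For real $x$, the number $1+zx$ avoids $(-\infty,0]$ and has modulus at least $|\operatorname{Im}z|/|z|$. Together with (1), this shows that all the expressions are holomorphic in the upper and lower half-planes. By Theorem 2.1 they agree on the imaginary axis, and hence on both half-planes. Formula (17) is the case $q=n=1$. □

2.1. *Distributional identities.* James's second main result, his Theorem 2.2, now follows. Let $\mu_{\theta,\theta-q}$ have law $\mathcal{BG}(d\mu|\theta H,\theta-q)$. Let $\mu_\theta$ and $P_\theta$ be a Gamma and a Dirichlet process with shape $\theta H$. Let $T_q$ be Gamma with shape $q$, let $U_{q,b}$ have law $\mathcal B(du|q,b)$, let $W_1,\dots,W_n$ be standard exponential, and let $\mathbf Y$ have law $\mathbb P(d\mathbf Y|\theta H)$. Take all of these to be independent.

THEOREM 2.2. *If $\theta,q>0$ and $n\ge0$ is an integer with $b=\theta+n-q>0$, then*

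$$\mu_{\theta,\theta-q}\overset d=U_{q,b}\Big(\mu_\theta+\sum_{i=1}^nW_i\delta_{Y_i}\Big) \tag{18}$$

*and*

$$\mu_{\theta,\theta-q}\overset d=T_qP_\theta. \tag{19}$$

PROOF. For (18) we argue as James does. Take $z=1$ and $g$ bounded and nonnegative. By (5), expression (13) is the Laplace functional of the right-hand side of (18) for fixed $\mathbf Y$. By Theorem 2.1(ii), the two sides of (18) have the same Laplace functional, and hence the same law.

For (19), the weight in (3) depends on $T$ alone. It changes the shape of $T$ from $\theta$ to $q$, and preserves both the law of $P$ and its independence from $T$. □

Adding the $W_i$ over equal values of $Y_i$ gives the Gamma weights in James's form of (18). His two special cases are $n=1$ with $q=1$ and with $q=\theta$. Multiplying (19) by an independent Gamma variable $T_\theta$ with shape $\theta$ gives his remaining identity, $T_\theta\mu_{\theta,\theta-q}\overset d=T_q\mu_\theta$.
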